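\documentclass[pra,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}{\mathrm{cl}}
\numberwithin{equation}{section}

\begin{document}

\title{ALL THE LOCAL CONSERVATION LAWS OF THE QUANTUM NON-LINEAR SCHR\"ODINGER EQUATION AND THEIR QUASI-CLASSICAL LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give every higher Hamiltonian $H_n$ of the quantum non-linear Schr\"odinger equation as the integral of an explicit normal ordered density, with the points split in a prescribed order. There are no other local conservation laws. We also find the exact normal ordered form of their generating function. For repulsive coupling it expresses the distribution of Bethe momenta in a coherent state through the classical action variable, averaged over a Brownian phase. Finally we prove the quasi-classical limit for every $n$ and both signs of the coupling: the values of $H_n$ converge to the classical integrals, and the evolution generated by $H_n$ converges to the $n$-th flow of the classical hierarchy.
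\end{abstract}

\maketitle

\section{Introduction}

The classical non-linear Schr\"odinger equation has infinitely many local integrals of motion \cite{ZS,FT}. Its quantum version (QNLS), the Bose gas with point interaction \cite{LL}, has commuting operators $H_n$ whose eigenvalues are the power sums of the Bethe momenta. Thacker suggested that these should be polynomials in the fields, with the distribution of momenta playing the part of the action variable \cite{Th}. Gutkin found that the correspondence with the classical densities breaks down after $n=3$ \cite{Gu}.

Davies and Korepin \cite{DK} (see also \cite{Da}) constructed $H_3$ and $H_4$ and checked their quasi-classical limit formally. They found that normal ordering gives neither $H_4$ nor the expansion of the transition coefficient $A$, and concluded that from $H_4$ on there is no second quantised density. More recently Mendelson et al.\ \cite{M} asked for a rigorous connection between the QNLS and the higher classical flows. In this paper we treat these questions for all $n$.

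We work on the line, with $c\neq0$ real and
\begin{equation}
H_2=\int dx\,\{\Psi_x^\dag\Psi_x+c\,\Psi^\dag\Psi^\dag\Psi\Psi\}.
\end{equation}
A state is a function $f(Z)$ of a finite set $Z\subset\mathbb R$, and $(\Psi(x)f)(Z)=f(Z\cup\{x\})$. The symbol $\int dZ$ means integration over the chamber $x_1<\dots<x_N$ and summation over $N$. The derivative $\partial_j$ in the $j$-th slot is always taken inside the chamber. There the Bethe functions are
\begin{equation}\label{bethe}
\chi_\lambda=\sum_P\prod_{j>k}\Bigl(1-\frac{ic}{\lambda_{Pj}-\lambda_{Pk}}\Bigr)\exp\Bigl(i\sum_j\lambda_{Pj}x_j\Bigr).
\end{equation}
Pairing the terms shows that
\begin{equation}\label{wall}
(\partial_{j+1}-\partial_j-c)\,F(\partial)\chi_\lambda=0\quad\text{on }x_j=x_{j+1}
\end{equation}
whenever $F$ is symmetric in the slots $j,j+1$. Here $F$ may be rational, provided it is regular at the permutations of $i\lambda$.

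We use the completeness theorem \cite{Ga,HO}: the $\chi_\lambda$ give a direct integral decomposition of the $N$-particle space. For $c>0$ the $\lambda_j$ are real. For $c<0$ they form unions of strings $\{\zeta+ic(s+1-2j)/2\}_{j=1}^s$ with real centres $\zeta$. The Plancherel measure has a smooth positive density in the real parameters, away from their coincidences. In particular the set $\lambda$ is closed under conjugation, $|\im\lambda_j|\le|c|N/2$, and every non-zero term of \eqref{bethe} is bounded in the chamber.

By the spectral theorem we define $Q[F]=\sum_jF(\lambda_j)$ and
\begin{equation}
H_n=\sum_j\lambda_j^n,\qquad G(p)=\sum_j\frac1{p+i\lambda_j},\qquad A(p)=\prod_j\Bigl(1+\frac c{p+i\lambda_j}\Bigr).
\end{equation}
(Our $H_n$ differs from that of \cite{DK} by a power of $i$.) Let $\mathcal D$ be the span of the wave packets of Bethe functions with smooth compactly supported amplitudes, supported away from coincidences. It is a core for every $H_n$. Its elements are smooth on the closed chamber, with rapidly decreasing derivatives.

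Now let $\psi,\bar\psi$ and their derivatives be \emph{non-commuting} letters. Define
\begin{equation}\label{ric}
w_0=\psi,\qquad w_{n+1}=\partial w_n-c\sum_{a+b=n-1}w_a\bar\psi\,w_b .
\end{equation}
This is the Riccati recursion of the matrix non-linear Schr\"odinger equation. For a word $u=u_1\cdots u_m$, let $\hat u_i$ be the corresponding derivative of $\Psi$ or $\Psi^\dag$, and put
\begin{equation}\label{split}
[u](x)=\lim_{t_1<\dots<t_m,\ t_i\to x}:\hat u_1(t_1)\cdots\hat u_m(t_m):
\end{equation}
as a form on $\mathcal D$. We extend this linearly. Similarly $[u|u'|\cdots](t_1,t_2,\dots)$, for $t_1<t_2<\cdots$, is the normal product in which the letters of $u$ tend to $t_1$, those of $u'$ to $t_2$, and so on.

\begin{theorem}
These limits exist. For every $n\ge0$,
\begin{equation}\label{main}
H_n=\int\rho_n\,dx,\qquad \rho_n=(-i)^n[\bar\psi w_n],
\end{equation}
and $i[H_2,\rho_n]+\partial_xj_n=0$ with $j_n=(-i)^{n+1}[\bar\psi w_{n+1}-\bar\psi_xw_n]$. With $r=\sum_n(-1)^nw_np^{-n-1}$, to all orders in $1/p$,
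\begin{equation}\label{Aexp}
A(p)=1+\sum_{m\ge1}c^m\int_{t_1<\dots<t_m}[\bar\psi r|\cdots|\bar\psi r]\,dt .
\end{equation}
\end{theorem}

For example, $H_4=\int[\bar\psi w_4]\,dx$ with
\begin{multline}
w_4=\psi_{xxxx}-c\,(3\psi_{xx}\bar\psi\psi+\psi\bar\psi_{xx}\psi+3\psi\bar\psi\psi_{xx}\\
+3\psi_x\bar\psi_x\psi+5\psi_x\bar\psi\psi_x+3\psi\bar\psi_x\psi_x)+2c^2\psi\bar\psi\psi\bar\psi\psi .
\end{multline}
So both failures of normal ordering found in \cite{DK} are removed by \eqref{split}.

\begin{theorem}
Let $u$ be a polynomial in the letters with no constant term. If the form $\int[u]\,dx$ commutes with $H_2$ on $\mathcal D$, then it is a finite linear combination of the $H_n$.
\end{theorem}

We recall the classical quantities, at coupling $\kappa$. Solve
\[
\alpha'=\kappa\bar\psi\beta,\qquad \beta'=-p\beta+\psi\alpha,\qquad (\alpha,\beta)(-\infty)=(1,0),
\]
and put $a(p)=\alpha(+\infty)$ for $\re p\ge0$. Let $I_n=(-i)^n\int\bar\psi w_n\,dx$, with commuting letters and with $\kappa$ in place of $c$. For Schwartz $\psi$ the $I_n$ are real, and \cite{ZS,FT}
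\begin{equation}\label{cltr}
\kappa^{-1}\log a(p)\sim\sum_{n\ge0}(-i)^nI_n\,p^{-n-1}\qquad(p\to+\infty).
\end{equation}
For $\kappa>0$ and bounded integrable $\psi$, the quantity $|\alpha|^2-\kappa|\beta|^2$ is non-decreasing, so $|a|\ge1$. The Poisson formula then gives
\begin{equation}\label{clnu}
\kappa^{-1}\log a(p)=\int\frac{\nu^\cl_\psi(d\lambda)}{p+i\lambda},\qquad \nu^\cl_\psi=\frac{\log|a(-i\lambda)|}{\pi\kappa}\,d\lambda .
\end{equation}
The action variable $\nu^\cl_\psi$ is a positive measure of mass $\|\psi\|^2$.

For disjoint sets $X,Y$ of equal size put $h(t)=\#\{y\in Y:y<t\}-\#\{x\in X:x<t\}$. If $h\ge0$ everywhere, define
\begin{equation}\label{kernel}
K_\sigma(X,Y)=\prod_{y\in Y}h(y+0)\prod_{x\in X}\bigl(\sigma-c\,h(x+0)\bigr)\exp\Bigl(-\int\Bigl\{ph+c\binom h2\Bigr\}dt\Bigr).
\end{equation}
In all other cases put $K_\sigma=0$. Write $\Psi(Y)=\prod_{y\in Y}\Psi(y)$.

\begin{theorem}
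(i) On the $N$-particle space, for complex $\sigma$ and $\re p>\max(0,-cN/2)$,
\begin{equation}\label{trace}
\prod_j\Bigl(1+\frac\sigma{p+i\lambda_j}\Bigr)=\int dX\,dY\,K_\sigma(X,Y)\,\Psi^\dag(X)\Psi(Y).
\end{equation}
(ii) Let $c>0$, let $|\psi\rangle$ be the coherent state of a Schwartz function $\psi\ne0$, and define $\nu_\psi$ by $\int F\,d\nu_\psi=\langle\psi|Q[F]|\psi\rangle$. Let $B$ be a two-sided standard Brownian motion, and take $\kappa=c$. Then, for real $\tau$,
\begin{equation}\label{brown}
\int e^{i\tau\lambda}\,\nu_\psi(d\lambda)=e^{c|\tau|/2}\;\mathbb E\int e^{i\tau\lambda}\,\nu^\cl_{\psi\exp(i\sqrt cB)}(d\lambda).
\end{equation}
(iii) Under the same assumptions, for $s>0$, $\int|\lambda|^sd\nu_\psi$ is finite if and only if $s<3$.
\end{theorem}

Part (iii) is a rigorous form of the obstruction in \cite{DK}. For even $n\ge4$, the mean of $H_n$ is infinite in every such coherent state, so no polynomial formula for it can hold on smooth states. For the same reason we state the quasi-classical limit in probability.

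\begin{theorem}
Let $\phi$ be a Schwartz function with $\|\phi\|=1$. Let $N\to\infty$ with $cN\to\kappa\ne0$, and let $\lambda$ be distributed according to the spectral measure of $\phi^{\otimes N}$.

(i) For every $n$, $H_n/N\to I_n(\phi)$ in probability.

(ii) If $\kappa>0$, then $N^{-1}\sum_j\delta_{\lambda_j}\to\nu^\cl_\phi$ weakly, in probability. If $\kappa<0$, attach the point $|c|(s+1)/2-i\zeta$ to each string of length $s$ and centre $\zeta$. Locally in $\re p>0$, these points converge in probability to the zeros of $a(p)$, with multiplicity.

(iii) Let $\phi_t$, $0\le t\le T$, solve $i\partial_t\phi_t=\delta I_n/\delta\bar\phi_t$ with $\phi_0=\phi$, continuously in Schwartz space. Then the one-particle density matrix of $e^{-itH_n}\phi^{\otimes N}$ converges in trace norm to $|\phi_t\rangle\langle\phi_t|$.
\end{theorem}

For $n=3$ the equation in (iii) is the complex modified KdV equation $\phi_t=\phi_{xxx}-6\kappa|\phi|^2\phi_x$.

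Several earlier results are close to these. Doyon and H\"ubner \cite{DH} define a density for every $H_n$ by its action on Bethe states, and show that it is local. The existence of local densities is therefore not new: Theorem 1 adds their closed form in the fields. The need for point splitting was noted in \cite{CSZ}. An operator version of the Riccati recursion is used in \cite{M} for the limiting Gross--Pitaevskii hierarchy.

The case $\sigma=c$ of \eqref{trace} is the known formula $A={:}a{:}$ \cite{Sk,DG}, and another commuting family of normal symbols is due to Tsvetkov \cite{Ts}. The idea of obtaining momentum distributions from higher spin transfer matrices, here with spin $\sigma/2c$, comes from spin chains \cite{Il}. For a uniform condensate the distribution and its $\lambda^{-4}$ tail are known \cite{Ko,DN}, and non-polynomial charges were constructed in a $1/c$ expansion in \cite{PK}. Theorem 4(ii) makes rigorous a correspondence from semi-classical quantisation \cite{Th,KMF}. Theorem 4(iii) is known for $n=2$ \cite{AB,Ro}; we know of no earlier proof for any $n\ge3$.

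Section \ref{s2} shows the mechanism for two particles, and section \ref{s3} proves Theorems 1 and 2. Sections \ref{s4} and \ref{s5} prove Theorem 3, and section \ref{s6} proves Theorem 4.

\section{Two particle sector}\label{s2}

For two-particle states $f,g\in\mathcal D$ we have $\langle f,\Psi^\dag(y)\Psi(x)g\rangle=\int\bar f(y,z)g(x,z)\,dz$. By \eqref{wall}, the first derivative of $g$ jumps by $cg$ at $z=x$. Hence
\begin{equation}
\langle f,\Psi^\dag(y)\Psi_{xx}(x)g\rangle=\int_{z\ne x}\bar f(y,z)\,\partial_x^2g(x,z)\,dz+c\,\bar f(y,x)g(x,x).
\end{equation}
The last term is the matrix element of $c\Psi^\dag(y)\Psi^\dag(x)\Psi(x)^2$. Thus $w_2=\psi_{xx}-c\psi\bar\psi\psi$ represents the second derivative taken inside the chamber.

Two further derivatives meet the kink of $\bar f(y,x)$ and produce $c^2\delta(x-y)\bar fg$. At $y=x$ this is the undefined square of a delta function met in \cite{DK}. If we keep $y<x$ until the end, it does not appear. The price is that the order of the letters matters: \eqref{wall} gives $[\psi\psi_x]-[\psi_x\psi]=c[\psi\psi]$.

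\section{Many particle sector}\label{s3}

Define $\bar w_n$ by interchanging $\psi$ and $\bar\psi$ in $w_n$. Since $w_n$ is $\partial^n\psi$ plus words with lower derivatives, the $w_n,\bar w_n$ generate the algebra of words freely. For generators $v_1,\dots,v_m$ and $t_1<\dots<t_m$, put
\begin{equation}\label{brace}
\{v_1|\cdots|v_m\}(t)=\int dZ\;\overline{(D'f)(T'\cup Z)}\;(Dg)(T\cup Z).
\end{equation}
Here $T$ is the set of those $t_i$ for which $v_i$ is some $w_b$, and $D$ differentiates $b$ times in the slot holding each such $t_i$. The set $T'$ and the operator $D'$ are formed in the same way from the barred generators.

\begin{lemma}
The function \eqref{brace} extends smoothly to $t_1\le\dots\le t_m$. The limits \eqref{split} exist and satisfy $\partial_x[u]=[\partial u]$. On words in the generators, their matrix elements are the corresponding boundary values of \eqref{brace}.
\end{lemma}

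\emph{Proof.} Split the integral according to the number of points of $Z$ in each interval cut out by the $t_i$. Map each interval affinely to a fixed one. The integrand is then smooth in $t$ up to the boundary, which proves the first statement. We may therefore allow words as entries in \eqref{brace}, meaning that their letters are placed at one point. We extend multilinearly.

Let $v_i=w_b$ and differentiate in $t_i$. The derivative of the integrand replaces $w_b$ by $w_{b+1}$. The moving boundary contributes the value of the integrand with a point of $Z$ at $t_i-0$, minus its value with that point at $t_i+0$. The factor containing $f$ is continuous there. In the factor containing $g$, the difference is
\begin{equation}\label{jump}
(\partial_{j+1}^b-\partial_j^b)g=c\sum_{a+a'=b-1}\partial_j^a\partial_{j+1}^{a'}g\qquad(x_j=x_{j+1}).
\end{equation}
This follows from \eqref{wall}, and it remains true with derivatives in other slots. So the boundary term replaces $w_b$ by $c\sum w_a\bar\psi w_{a'}$. By \eqref{ric}, the total effect is to replace $w_b$ by $\partial w_b$. The barred generators behave in the same way.

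By the chain rule, $\partial/\partial t_i$ acts as $\partial$ on the $i$-th entry for arbitrary entries. When all entries are $\psi$ or $\bar\psi$, \eqref{brace} is the matrix element of the normal product of the fields. Differentiating this identity, and then letting the points merge, proves the lemma. $\square$

\emph{Proof of Theorem 1.} By Lemma 1, for a test function $\varphi$ or for $\varphi=1$,
\begin{equation}
\int\varphi\,\langle f,[\bar\psi w_n]g\rangle\,dx=\langle f,U\rangle,\qquad U=\sum_j\varphi(x_j)\partial_j^ng .
\end{equation}
Likewise the ordered integral of $[\bar\psi w_{n_1}|\cdots|\bar\psi w_{n_m}]$ is the form of $\sum_{j_1<\dots<j_m}\partial_{j_1}^{n_1}\cdots\partial_{j_m}^{n_m}$. A symmetric polynomial in the $\partial_j$ acts on \eqref{bethe} as the same polynomial in the $i\lambda_j$. Taking $\sum_j\partial_j^n$, and the coefficients of $\prod_j(1+c/(p+\partial_j))$, we obtain \eqref{main} and \eqref{Aexp}.

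On the wall $x_j=x_{j+1}$ we have $(\partial_{j+1}-\partial_j-c)U=\varphi'(\partial_{j+1}^n-\partial_j^n)g$. Green's formula in the chamber, with \eqref{jump}, gives
\[
\langle H_2f,U\rangle=\langle f,-\Delta U\rangle-\int\varphi'\,\langle f,[\bar\psi(\partial w_n-w_{n+1})]g\rangle\,dx .
\]
Also
\[
-\Delta U=\sum_j\{\varphi(x_j)\partial_j^nH_2-\varphi''(x_j)\partial_j^n-2\varphi'(x_j)\partial_j^{n+1}\}g.
\]
Integrating the $\varphi''$ term by parts, we find that the commutator of $H_2$ with $\int\varphi[\bar\psi w_n]$ is $\int\varphi'[\bar\psi_xw_n-\bar\psi w_{n+1}]$. This is the continuity equation. $\square$

\emph{Proof of Theorem 2.} Say that a word in the generators has type $(k,l)$ if it has $k$ barred and $l$ unbarred letters. Give $w_n$ and $\bar w_n$ the weight $n+1$, so that $\partial$ raises weight by one. By Lemma 1, a density of type $(k,l)$ is specified by a polynomial $F(\xi',\xi)$. The $k$ variables $\xi'$ stand for the derivatives on $\bar f$, and the $l$ variables $\xi$ for those on $g$. Call this density $O_F$.

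We may take $F$ symmetric in each group of variables without raising its degree. Indeed, average \eqref{bethe} over permutations of the $l$ slots holding $x$. This shows that a polynomial $F(\xi)$ has the same effect as
\[
\hat F(\xi)=\frac1{l!}\sum_PF(\xi_P)\prod_{j>j'}\Bigl(1+\frac c{\xi_{Pj}-\xi_{Pj'}}\Bigr).
\]
The poles cancel, so $\hat F$ is a symmetric polynomial, with $\deg\hat F\le\deg F$ and $\hat1=1$.

Put $\Sigma=\sum\xi'+\sum\xi$. By \eqref{ric}, $\partial_xO_F$ is $O_{\Sigma F}$ plus terms of type $(k+1,l+1)$. So a multiple of $\Sigma$ can be traded, under the integral sign, for terms of higher type and no greater weight.

Let $O_F$ be a term of $[u]$ with $k+l$ minimal. Take $f$ and $g$ to be wave packets of $k$ real momenta $\mu$ and $l$ real momenta $\lambda$. Only $O_F$ contributes, and its integral has a kernel proportional to $F(-i\mu,i\lambda)\,\delta(\sum\mu-\sum\lambda)$. Conservation means that
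\[
\Bigl(\sum\mu^2-\sum\lambda^2\Bigr)F=0\quad\text{on the hyperplane }\sum\mu=\sum\lambda .
\]
Except for the types $(1,1)$, $(0,1)$ and $(1,0)$, the first factor does not vanish identically on this hyperplane. Then $\Sigma$ divides $F$, and we remove the term.

For type $(1,1)$, $F$ is congruent modulo $\Sigma$ to a polynomial in $\xi$ alone. We remove it by subtracting a combination of the $\rho_n$.

For type $(0,1)$, we reduce $F$ to a constant $d$, and test with one particle in $f$ and two in $g$. We have
\[
\Bigl\langle H_2f,\int\Psi\,g\Bigr\rangle-\Bigl\langle f,\int\Psi\,H_2g\Bigr\rangle=-2c\int\bar f(x)g(x,x)\,dx .
\]
So the polynomial $F_{12}$ of type $(1,2)$ must satisfy $2\lambda_1\lambda_2F_{12}=2cd$ on $\mu=\lambda_1+\lambda_2$. This forces $d=0$. Type $(1,0)$ is treated in the same way.

No step raises the weight, and the weight is at least $k+l$. The process therefore terminates. $\square$

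\section{Quantum trace identities}\label{s4}

\emph{Proof of Theorem 3(i).} Fix $\chi=\chi_\lambda$. Let $r_j=(p+\partial_j)^{-1}$ act on the exponentials in \eqref{bethe}. Let $Z$ be a set of $N-k$ points, of which $n$ lie to the left of $t$. Define
\begin{equation}
\Phi_k(t;Z)=\bigl(T_n\,r_{n+1}\cdots r_{n+k}\,\chi\bigr)(Z,t,\dots,t),\qquad T_n=\prod_{j\le n}(1+\sigma r_j),
\end{equation}
where $t$ occupies the slots $n+1,\dots,n+k$. These functions are bounded. We have $\Phi_0(-\infty;Z)=\chi(Z)$, while $\Phi_0(+\infty;Z)$ is $\chi(Z)$ times the left side of \eqref{trace}.

Between points of $Z$, \eqref{wall} allows us to replace $\partial_{n+a}$ by $\partial_{n+k}-(k-a)c$ for $1\le a\le k$. The operator $p+\partial_{n+k}$ cancels $r_{n+k}$. Hence, with $\mu_k=kp+c\binom k2$,
\[
(\partial_t+\mu_k)\Phi_k(t;Z)=k\,\Phi_{k-1}(t-0;Z\cup\{t\}).
\]

Now let $t$ cross a point $x\in Z$, and put $V=T_nr_{n+1}\cdots r_{n+k+1}\chi$. The value before crossing is $(p+\partial_{n+k+1})V$. The value after crossing is $(p+\partial_{n+1}+\sigma)V$. By \eqref{wall}, the jump is $(\sigma-kc)\Phi_{k+1}(x;Z\setminus x)$.

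Since $\re\mu_k>0$ for $1\le k\le N$, we may integrate from $-\infty$:
\begin{multline}
\Phi_k(t;Z)=\delta_{k0}\chi(Z)+k\int_{-\infty}^te^{-\mu_k(t-y)}\Phi_{k-1}(y-0;Z\cup\{y\})\,dy\\
+(\sigma-kc)\sum_{x\in Z,\,x<t}e^{-\mu_k(t-x)}\Phi_{k+1}(x;Z\setminus x).
\end{multline}
Each substitution lowers $k+2n$, so iteration terminates. Starting from $k=0$ and $t=+\infty$, it gives
\[
\sum_{X\subset Z}\int dY\,K_\sigma(X,Y)\,\chi\bigl(Y\cup(Z\setminus X)\bigr),
\]
with $h$ recording the successive values of $k$. This is \eqref{trace} applied to $\chi$.

Label $X$ and $Y$ in increasing order. On the support of $K_\sigma$ we have $y_i<x_i$ and $\int h=\sum(x_i-y_i)$. Thus the kernel is dominated by a product of integrable convolution kernels, and defines a bounded operator. The identity passes to wave packets, and then by density to all states. $\square$

Differentiation at $\sigma=0$ gives
\begin{equation}\label{G}
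G(p)=\sum_{m\ge1}c^{m-1}\int_{|X|=|Y|=m}dX\,dY\,L_c(X,Y)\,\Psi^\dag(X)\Psi(Y),
\end{equation}
where, for $h\ge0$,
\begin{equation}
L_\epsilon=(-1)^{m-1}\prod_{y}h(y+0)\prod_{x\neq\max X}h(x+0)\,\exp\Bigl(-\int\Bigl\{ph+\epsilon\binom h2\Bigr\}dt\Bigr).
\end{equation}
Let $G_m(p,\epsilon;\psi)$ be the integral of $L_\epsilon\prod\bar\psi(x)\prod\psi(y)$ over $|X|=|Y|=m$.

There are at most $4^m$ ways to interleave $X$ and $Y$. Each of the $2m-1$ gaps carries one factor $h$, and its exponential decays at rate at least $h\re p/2$ if $\re p\ge-\epsilon m$. Under this condition,
\begin{equation}\label{bound}
|G_m|\le4^m\|\psi\|^2\|\psi\|_\infty^{2m-2}(2/\re p)^{2m-1}.
\end{equation}

For large $p$ we now have three series:
\begin{align}
\langle\phi^{\otimes N},G(p)\phi^{\otimes N}\rangle&=\sum_{m\le N}\frac{N!}{(N-m)!}\,c^{m-1}G_m(p,c;\phi),\label{prod}\\
\langle\psi|G(p)|\psi\rangle&=\sum_mc^{m-1}G_m(p,c;\psi)\qquad(c>0),\label{coh}\\
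\kappa^{-1}\log a(p)&=\sum_m\kappa^{m-1}G_m(p,0;\psi).\label{cl}
\end{align}
The first is immediate from \eqref{G}, for $\|\phi\|=1$. The second is its average over a Poisson number of particles.

For the third, let $\psi$ be bounded and integrable. The ratio $r=\beta/\alpha$ satisfies $r'=-pr+\psi-\kappa\bar\psi r^2$, and $\log a=\kappa\int\bar\psi r$. For large $p$ a contraction argument gives $|r|\le1$. Moreover
\[
r^k(t)=k\int_{-\infty}^te^{-kp(t-y)}(\psi r^{k-1}-\kappa\bar\psi r^{k+1})\,dy .
\]
Iteration gives \eqref{cl}. After $j$ steps the remainder in $r$ is at most $((1+|\kappa|)\|\psi\|_\infty/p)^j$.

\emph{Proof of Theorem 3(ii).} Since $\int h\,dB=\sum B(x)-\sum B(y)$, we have
\[
\exp\Bigl(-c\int\binom h2dt\Bigr)=e^{(c/2)\int h}\;\mathbb E\,e^{i\sqrt c\,(\sum B(y)-\sum B(x))}.
\]
Hence $G_m(p,c;\psi)=\mathbb E\,G_m(p-c/2,0;\psi e^{i\sqrt cB})$. The bound \eqref{bound} is uniform in $B$. So \eqref{coh}, \eqref{cl} and \eqref{clnu} give, for large $p$,
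\[
\int\frac{\nu_\psi(d\lambda)}{p+i\lambda}=\mathbb E\int\frac{\nu^\cl_{\psi\exp(i\sqrt cB)}(d\lambda)}{p-c/2+i\lambda}.
\]
These are the Laplace transforms, in $-\tau\ge0$, of the two sides of \eqref{brown}. This proves \eqref{brown} for $\tau\le0$. Complex conjugation gives $\tau\ge0$. $\square$

\section{Asymptotic expansion}\label{s5}

From now on $\psi$ and $\phi$ are Schwartz functions unless stated otherwise. Write each term of $G_m$ as an integral over the gaps and one overall translation. After integration over the translation, the product of fields is a smooth function of the gaps with bounded derivatives. Taylor's formula gives, as $p\to+\infty$,
\begin{equation}\label{exp}
G_m(p,\epsilon)=\sum_{n<M}G_{mn}(\epsilon)\,p^{-n-1}+O(p^{-M-1}),
\end{equation}
uniformly for bounded $\epsilon$. The $G_{mn}$ are polynomials in $\epsilon$, and vanish for $n<2m-2$. By \eqref{bound}, the series \eqref{prod}--\eqref{cl} may be expanded term by term.

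Compare \eqref{cl} with \eqref{cltr}. Since $I_n$ is real for every real $\kappa$, we see that \emph{$G_{mn}(0)$ is purely imaginary for odd $n$}.

Because $\lambda$ is closed under conjugation, $\re G(p)=\sum_jp/(p^2+\lambda_j^2)$ for real $p$. We shall use the functions
\begin{equation}\label{Fp}
F_p(\lambda)=\prod_{l=1}^M\frac{\lambda^2}{\lambda^2+l^2p^2}=\sum_{l=1}^Md_l\,\frac{\lambda^2}{\lambda^2+l^2p^2}.
\end{equation}
Expansion at $\lambda=0$ shows that $\sum_ld_l\,l^{-2j}=0$ for $1\le j<M$.

\emph{Proof of Theorem 3(iii).} To order $p^{-4}$, the only dependence on $\epsilon$ is in the leading term $-2p^{-2}(2p+\epsilon)^{-1}\int|\psi|^4$ of $G_2$. Hence, for some real $\gamma$,
\[
\re\langle\psi|G(p)|\psi\rangle=\frac{\|\psi\|^2}p+\frac\gamma{p^3}+\frac{c^2}{2p^4}\int|\psi|^4+O(p^{-5}).
\]
With $M=2$ we have $d_1=-1/3$ and $d_2=4/3$, so
\[
\int F_p\,d\nu_\psi=\frac{c^2}{12p^3}\int|\psi|^4+O(p^{-4}).
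\]
For $0<s<4$, the integral $\int_0^\infty F_p(\lambda)p^{s-1}dp$ is a positive constant times $|\lambda|^s$. The moment of order $s$ is therefore finite exactly when $s<3$. Since $\nu_\psi$ is a finite measure, the moments with $s\ge4$ are infinite too. $\square$

The term responsible for this divergence is small in the quasi-classical limit. The next estimate makes this precise. Fix $C_0$ with $|c|N\le C_0$, and let $\mathbb E$ now denote expectation in the state $\phi^{\otimes N}$.

\begin{lemma}
For every $M$ and all $p\ge1$,
\begin{equation}\label{tail}
\mathbb E\,\#\{j:|\lambda_j|\ge p\}\le C\,(Np^{-2M}+p^{-1}).
\end{equation}
The constant depends only on $M$, $C_0$ and finitely many Schwartz seminorms of $\phi$.
\end{lemma}

\emph{Proof.} It suffices to consider large $p$. By \eqref{prod}, \eqref{bound} and \eqref{exp},
\[
N^{-1}\mathbb E\,G(p)=\sum_{n<2M}\gamma_np^{-n-1}+O(p^{-2M-1})
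\]
uniformly in $N$, with $\gamma_0=1$. Each $\gamma_n$ is a combination of finitely many $G_{mn}(c)$, with bounded real coefficients. Thus $\re\gamma_n=O(c)=O(1/N)$ for odd $n$. In the combination \eqref{Fp} the even terms cancel, and so
\[
\mathbb E\sum_j\re F_p(\lambda_j)\le C(Np^{-2M}+p^{-1}).
\]

Recall that $|\im\lambda_j|\le C_0$. If $|\re\lambda|\ge2MC_0$, each factor of $F_p$ has argument at most $1/M$ in modulus. Then $\re F_p\ge|F_p|/2$. If also $|\lambda|\ge p$, then $|F_p|\ge(1+M^2)^{-M}$. If $|\re\lambda|<2MC_0$, then $|F_p|\le Cp^{-2M}$. These three inequalities give \eqref{tail}. $\square$

\section{Quasi-classical limit}\label{s6}

We identify states with symmetric functions in $L^2(\mathbb R^N)$. For a permutation invariant operator $V$ on $L^2(\mathbb R^m)$, let $\Av V$ be its average over all $m$-element sets of particles. Let $\hat L_\epsilon$ be the operator with kernel $L_\epsilon$ on symmetric functions of $m$ variables, extended by zero. Then \eqref{G} reads
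\begin{equation}\label{mf}
N^{-1}G(p)=\sum_{m\le N}\Av V_m^N(p),\qquad V^N_m=N^{-1}\binom Nmc^{m-1}\hat L_c .
\end{equation}

Put $\eta=4C_0$, and let $\re p\ge\eta$. The product $\prod_yh(y+0)$ counts the matchings of each $x$ with an earlier $y$. Hence $\prod_yh(y+0)\,e^{-\delta\int h}$ is the kernel of the $m$-th tensor power of convolution with $e^{-\delta t}1_{t>0}$. This operator has norm at most $\delta^{-m}$. The other product in $L_c$ is at most $(m-1)!$. Taking $\delta=\re p/2$, we get
\begin{equation}\label{Vb}
\|V^N_m\|\le C_0^{m-1}(2/\re p)^m\le C\,2^{-m}.
\end{equation}
The same domination gives $\|\hat L_c-\hat L_0\|=O(c)$ for fixed $m$. So $V^N_m$ converges in norm to $\kappa^{m-1}\hat L_0/m!$, uniformly in $\im p$.

Apply $V-\langle\phi^{\otimes m},V\phi^{\otimes m}\rangle$ to $\phi^{\otimes N}$ on two disjoint sets of particles. The resulting vectors are orthogonal. The fraction of pairs of sets which meet is at most $m^2/N$. Thus the variance of \eqref{mf} is $O(1/N)$, and by \eqref{cl},
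\begin{equation}\label{lln}
N^{-1}G(p)\to\kappa^{-1}\log a(p)\quad\text{in probability, for each large real }p.
\end{equation}

\emph{Proof of Theorem 4(i).} Fix an integer $s\ge1$, and use Lemma 2 with $2M>s$. With probability tending to one, all $|\lambda_j|<N^{1/s}$. The contribution of such momenta to $N^{-1}\sum|\lambda_j|^s$ has mean at most
\[
1+C\int_1^{N^{1/s}}p^{s-1}(p^{-2M}+N^{-1})\,dp\le C'.
\]
So $N^{-1}\sum|\lambda_j|^s$ is bounded in probability. For $p\ge2C_0$ we have
\[
\Bigl|G(p)-\sum_{l\le n}(-i)^lH_l\,p^{-l-1}\Bigr|\le2p^{-n-2}\sum_j|\lambda_j|^{n+1}.
\]
Suppose that $H_l/N\to I_l$ for $l<n$. By \eqref{lln} and \eqref{cltr}, $|H_n/N-I_n|$ is then bounded by the sum of two terms. One tends to zero in probability for each fixed $p$. The other is $p^{-1}$ times a quantity which is independent of $p$ and bounded in probability. Let $N\to\infty$ and then $p\to\infty$. $\square$

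\emph{Proof of Theorem 4(ii).} Couple the variables on one probability space. Any subsequence has a further subsequence along which \eqref{lln} holds almost surely for all large rational $p$. For $\kappa>0$ the claim follows from \eqref{clnu} and the continuity theorem for Stieltjes transforms.

For $\kappa<0$, the product over each string telescopes:
\[
A(p)=\prod_{\rm strings}\frac{p+i\zeta-|c|(s+1)/2}{p+i\zeta+|c|(s-1)/2}.
\]
This is analytic in $\re p>0$ and bounded there by $e^{C_0/\re p}$. For large real $p$ we have $\log A=cG+O(c^2N)$, which tends to $\log a$. The theorems of Vitali and Hurwitz complete the proof. $\square$

For the dynamics we approximate $H_n$ by bounded commuting Hamiltonians, an idea taken from Killip and Vi\c san \cite{KV}. The bounded Hamiltonians are handled by Pickl's counting method \cite{Pi}, which we give in the form needed.

For a unit vector $\psi\in L^2$, let $q=1-|\psi\rangle\langle\psi|$ and $\hat q=\Av q$. Say that unit vectors $f_N$ \emph{condense on} $\psi$ if $\langle f_N,\hat qf_N\rangle\to0$. This is equivalent to trace norm convergence of the one-particle density matrices to $|\psi\rangle\langle\psi|$. It implies $\langle f_N,\Av V f_N\rangle\to\langle\psi^{\otimes m},V\psi^{\otimes m}\rangle$ for bounded $V$.

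\begin{lemma}
Let $V_m^N$ be self-adjoint, with $\|V^N_m\|\le C2^{-m}$ and $V^N_m\to V_m$ in norm. Let $\psi_t$ be the Hamiltonian flow of $\mathcal I(\psi)=\sum_m\langle\psi^{\otimes m},V_m\psi^{\otimes m}\rangle$ on the unit sphere. If $f_N$ condenses on $\psi_0$, then $\exp(-itN\sum_m\Av V^N_m)f_N$ condenses on $\psi_t$.
\end{lemma}

\emph{Proof.} Let $U_m$ be the partial expectation of $V_m$ in $\psi_t^{\otimes(m-1)}$. The flow is $i\dot\psi=\sum mU_m\psi$. It is smooth and preserves the norm, so it is global.

Let $f$ be the evolved state and $\omega=\langle f,\hat qf\rangle$, with $q$ formed from $\psi_t$. Put $W_m=V_m-\sum_{j\le m}U_m^{(j)}$, and let $E_0,\dots,E_m$ be the spectral projections of $q_1+\dots+q_m$. By the symmetry of $f$, uniformly in $t$,
\[
\dot\omega=i\sum_{m\le N}\sum_{j,l}(l-j)\langle E_jf,W_mE_lf\rangle+o(1).
\]
By the definition of $U_m$, we have $E_1W_mE_0=0$. For $j\ge1$ we have $\|E_jf\|^2\le m\omega$. This bounds the terms with $j,l\ge1$.

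For $j\ge2$, the operator $E_jW_mE_0$ raises $\hat q$ by $j/N$. Hence
\[
|\langle E_jf,W_mE_0f\rangle|\le\|W_m\|\,\|\hat q^{-1/2}E_jf\|\,(\omega+m/N)^{1/2}.
\]
By symmetry, $\|\hat q^{-1/2}E_jf\|^2\le m^2\langle f,\hat q^{-1}q_1q_2f\rangle\le m^2\omega$. Summing over $m$ gives $|\dot\omega|\le C\omega+o(1)$, and Gronwall's inequality applies. $\square$

\emph{Proof of Theorem 4(iii).} \emph{Positive Hamiltonians.} For real $k$ let $S_k(\lambda)=\sech((\lambda-k)/\eta)$. In the strip $|\im\lambda|\le\eta$ this function is analytic, decays exponentially, and has positive real part. Hence $Q[S_k]\ge0$. Cauchy's formula gives
\[
Q[S_k]=\frac1{2\pi}\int S_k(u+i\eta)\,G(\eta-iu)\,du+\text{adjoint}.
\]
By \eqref{mf} and \eqref{Vb}, $Q[S_k]$ is a Hamiltonian of the kind in Lemma 3, with constants independent of $k$. Let $\mathcal I_k$ be its classical function. Then $\mathcal I_k(\psi)$ is the limit of the mean of $Q[S_k]/N$ in $\psi^{\otimes N}$, so $\mathcal I_k\ge0$ on the unit sphere of $L^2$.

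Lemma 2 with $p=\max(1,|k|/2)$ gives, for every $M$,
\begin{equation}\label{small}
N^{-1}\mathbb E\,Q[S_k]\le C\bigl((1+|k|)^{-M}+N^{-1}\bigr),\qquad\mathcal I_k(\phi)\le C(1+|k|)^{-M}.
\end{equation}
These bounds are uniform on bounded sets of Schwartz functions.

\emph{A small positive Hamiltonian moves the state slowly.} Let $O$ be a self-adjoint one-particle operator with $\|O\|\le1$, and let $O_N=N\Av O$. For a unit vector $f$, let $\theta(s)$ be the mean of $Q[S_k]/N$ in $e^{isO_N}f$. The double commutator of $O_N$ with $\Av V_m$ has norm at most $4m^2\|V_m\|$. So $|\theta''|\le C$. Since $\theta\ge0$, it follows that $|\theta'(0)|^2\le2C\theta(0)$. That is,
\begin{equation}\label{slow}
|\langle f,[Q[S_k],\Av O]f\rangle|\le C\,\langle f,N^{-1}Q[S_k]f\rangle^{1/2}.
\end{equation}

Apply the same argument to $\mathcal I_k(e^{isO}\psi)$. Let $\Xi_k$ be the Hamiltonian vector field of $\mathcal I_k$ on the manifold of projections $|\psi\rangle\langle\psi|$. We obtain, in trace norm,
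\begin{equation}\label{clslow}
\|\Xi_k(\psi)\|_1\le C\,\mathcal I_k(\psi)^{1/2}.
\end{equation}

\emph{The quantum flow.} Convolution with $S_0$ is triangular and invertible on polynomials. So $\lambda^n=\int R(k)S_k(\lambda)\,dk$ in the strip, for a real polynomial $R$ of degree $n$. Fix $\ell\ge1$, and put $\Lambda=N^{1/(4n+4)}$. Write $H_n=H'+H''+H'''$, according to the ranges $|k|\le\ell$, $\ell<|k|\le\Lambda$ and $|k|>\Lambda$. The three parts commute with each other and with every $Q[S_k]$.

By Lemma 2, with probability tending to one all $|\lambda_j|<\Lambda/2$. On this event $|H'''|\le CN\Lambda^ne^{-\Lambda/2\eta}$. So $H'''\to0$ in probability, and $\|(e^{-itH'''}-1)\phi^{\otimes N}\|\to0$.

By Lemma 3, $e^{-itH'}\phi^{\otimes N}$ condenses on $\Theta_t\phi$, where $\Theta$ is the flow of $\int_{|k|\le\ell}R(k)\mathcal I_k\,dk$.

The means of the $Q[S_k]$ are conserved by all these flows. By \eqref{slow} and \eqref{small}, the subsequent action of $e^{-itH''}$ therefore changes the one-particle density matrix, in trace norm, by at most
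\[
Ct\int_{\ell<|k|\le\Lambda}|R(k)|\bigl((1+|k|)^{-M/2}+N^{-1/2}\bigr)dk\le Ct\,(\ell^{-1}+N^{-1/4}).
\]
Here we have taken $M=2n+4$. It remains to show that $\Theta_t\phi$ is within $Ct/\ell$ of $\phi_t$, as a projection.

\emph{The classical flow.} The variance bound used for \eqref{lln} shows that $H'/N\to\int_{|k|\le\ell}R\,\mathcal I_k\,dk$ in probability. By \eqref{small}, $\mathbb E|H''|/N\le C/\ell+o(1)$. Together with part (i), this proves
\[
I_n=\int R(k)\,\mathcal I_k\,dk
\]
at every Schwartz function of unit norm.

Differentiate this identity along $e^{isO}\psi$, where $O$ has finite rank and its range consists of Schwartz functions. This is justified by \eqref{small} and \eqref{clslow}. Such $O$ separate trace class operators. Hence the projection on $\phi_s$ moves with velocity $\int R(k)\Xi_k(\phi_s)\,dk$.

The quantum flows of $H'$ and $Q[S_k]$ commute and conserve $Q[S_k]$. By Lemma 3, $\Theta$ therefore commutes with the flow of $\Xi_k$ and conserves $\mathcal I_k$. Let $\pi_s$ be the projection on $\Theta_{t-s}\phi_s$. Then
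\[
\frac{d\pi_s}{ds}=\int_{|k|>\ell}R(k)\,\Xi_k(\pi_s)\,dk,\qquad\mathcal I_k(\pi_s)=\mathcal I_k(\phi_s).
\]
The $\phi_s$ form a bounded set of Schwartz functions. So \eqref{small} and \eqref{clslow} give $\|\pi_t-\pi_0\|_1\le Ct/\ell$, as required. Let $N\to\infty$ and then $\ell\to\infty$. $\square$

\section{Conclusions}

The local conservation laws of the QNLS are exactly the linear combinations of the $H_n$. On the Bethe core their densities and currents are the classical polynomials, written in matrix order and normal ordered with split points. The difficulty found at $H_4$ in \cite{Gu,DK} reflects the fact that smooth states lie outside its form domain. It does not affect the quasi-classical limit, because the momenta responsible for the divergence occur only with small probability. Both the conserved quantities and their flows converge, for every $n$.

We have worked on the line, and the Brownian formula \eqref{brown} is proved only for $c>0$. Rates of convergence in Theorem 4, and its analogue in a periodic box, are not treated here.

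\end{document}
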